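\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}[definition]{Algorithm}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand*{\defterm}[1]{\textit{#1}}
\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\e}{\ddot{e}}
\newcommand*{\f}{\ddot{f}}
\newcommand*{\wt}{\mathrm{wt}}
\newcommand*{\QR}{\mathrm{QR}}
\newcommand*{\RR}{\mathrm{RR}}
\newcommand*{\hypo}{\mathrm{hypo}}
\newcommand*{\hypocong}{\equiv_{\hypo}}

\begin{document}

\title[Quasi-crystals by sorting]{Quasi-crystals by sorting: a short route
  from quasi-Kashiwara operators to the hypoplactic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cain and Malheiro proved that two words represent the same element of the
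  hypoplactic monoid exactly when a weight-preserving isomorphism between
  components of the quasi-crystal graph carries one to the other. This paper
  gives a short proof of their theorem directly from the definitions. Pair
  each symbol of a word with its position, and order the pairs
  lexicographically. Hypoplactic insertion sorts these pairs, and the edges of
  the quasi-crystal graph are the ways of increasing one symbol by $1$ that
  leave them sorted. The theorem follows from these two facts, with no need to
  determine the connected components or their highest-weight words.
\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid can be recovered from a graph: two words have the same Young
tableau precisely when they occupy corresponding places in isomorphic
components of the crystal graph of type $A$ \cite{kn}. The hypoplactic monoid
of Krob \& Thibon \cite{kt4}, studied in detail by Novelli \cite{novelli}, is a
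quotient of the plactic monoid in which quasi-ribbon tableaux take over the
role of Young tableaux. Cain \& Malheiro \cite{cm} found the graph that goes
with it, the quasi-crystal graph. Their main result \cite[Theorem~6.11]{cm} is
that the following two relations on words over $\{1,\ldots,n\}$ coincide:
\begin{itemize}
\item \textit{Insertion}: $u \hypocong v$ when the Krob--Thibon algorithm
  builds the same quasi-ribbon tableau from $u$ as from $v$.
\item \textit{Quasi-crystals}: $u \sim v$ when some weight-preserving
  isomorphism between connected components of the quasi-crystal graph sends
  $u$ to $v$.
\end{itemize}

The original proof is modelled on the plactic case. It shows that the column
readings of the tableaux of each shape form a component, finds the unique
highest-weight word of that component, and compares every other component with
one of these. This takes ten preliminary results \cite[6.1--6.10]{cm}, which in
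turn rely on results of Novelli about standardization
\cite[Proposition~3.4, Theorems~4.12, 4.16 and~4.18]{novelli}. A separate
argument \cite[5.4--5.6]{cm} shows that $\sim$ is a congruence. The same
approach was adapted to infinite rank in \cite{cm_trees}. The construction has
since been placed in a general theory of quasi-tensor products \cite{cgm}, and
its components have been characterized by local axioms \cite{cmrr_local}.

The purpose of this paper is to prove the theorem using only the lexicographic
order on pairs (symbol, position). Two lemmata, each proved in a few lines,
express insertion and the edges of the graph in terms of this order. They make
the implication from $\hypocong$ to $\sim$ immediate. The converse, for which
\cite{cm} needs highest-weight words, comes from varying a single entry: two
consecutive cells of a tableau share a row exactly when one can travel through
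the graph until their entries are equal, and equality of entries is visible in
the weight. No result from the literature is used in the proofs.

The simplification lies in the argument, for the content of both lemmata is
known. Lemma~\ref{lem:sorting} is the Robinson--Schensted--Knuth-type
correspondence of \cite[\S~7.2]{kt4} (see also \cite[\S~4]{novelli}), and the
sorting that proves it is the familiar device behind standardization and
$P$-partitions \cite[\S~7.19]{stanley}. Lemma~\ref{lem:edges} can be assembled
from \cite[\S\S~6--7]{cm}, and a quasi-crystal graph on the tableaux alone goes
back to \cite{kt5}. The closest viewpoint is that of Appleby, Simone \&
Whitehead McGinley \cite[\S~5]{asw}, who encode words by sorted biwords and
describe the quasi-Kashiwara operators as moving the bars of a `parsed content
word'; Lemma~\ref{lem:edges} is a form of that description. Other explicit
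models of the components appear in \cite{maas,cmrr_structure}. Finally, the
proof of the converse is suggested by the fact that the descent set indexing
one of Gessel's fundamental quasi-symmetric functions \cite{gessel} can be read
off from its monomials.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:insertion}
and~\ref{sec:operators} each contain one of the two lemmata, and
Section~\ref{sec:main} proves the theorem and deduces that $\sim$ is a
congruence. Section~\ref{sec:rsk}, on which nothing else depends, recovers the
indexing of components by recording ribbons.

\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Words and pairs}

Fix $n \geq 1$, let $\aA_n = \{1 < \ldots < n\}$, and let $\aA_n^*$ be the set
of words over $\aA_n$. The \defterm{weight} $\wt(u)$ of a word $u$ is the
$n$-tuple whose $a$-th term counts the symbols $a$ in $u$. The \defterm{pairs}
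of $u = u_1\cdots u_m$ are $(u_1,1),\ldots,(u_m,m)$. Pairs are always compared
lexicographically:
\[
  (a,p) < (b,q) \iff a < b, \text{ or } a = b \text{ and } p < q.
\]

\subsection{Ribbons}

A \defterm{ribbon} is a sequence of cells, numbered $1,\ldots,m$ (where
$m \geq 0$), in which cell $j+1$ is directly to the right of or directly below
cell $j$. In the latter case, call $j$ a \defterm{break}. The \defterm{shape}
of a ribbon is thus specified by $m$ and the set of breaks. When $T$ and $R$
are filled ribbons, their entries in cell $j$ are written $t_j$ and $r_j$. In
examples, a filled ribbon is written on one line, with a bar at each break.

\section{Quasi-ribbon tableaux and sorting}
\label{sec:insertion}

A \defterm{quasi-ribbon tableau} is a ribbon $T$ filled with symbols from
$\aA_n$ so that $t_1 \leq \ldots \leq t_m$, with $t_j < t_{j+1}$ at every break
$j$. A \defterm{recording ribbon} is a ribbon $R$ filled with a permutation of
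$1,\ldots,m$ so that $r_j > r_{j+1}$ exactly when $j$ is a break. Hence every
permutation is the sequence of entries of exactly one recording ribbon.

Let $R$ be a recording ribbon and let $T$ be any filling of the same shape by
symbols from $\aA_n$. The definition of a quasi-ribbon tableau permits
$t_j = t_{j+1}$ just when $r_j < r_{j+1}$, so
\begin{equation}
  \label{eq:sorted}
  T \text{ is a quasi-ribbon tableau}
  \iff (t_1,r_1) < \ldots < (t_m,r_m).
\end{equation}
Whether or not this holds, write $[T,R]$ for the word whose pairs are the
$(t_j,r_j)$; that is, the word with $t_j$ in position $r_j$ for each $j$.

\begin{algorithm}[{\cite[\S~7.2]{kt4}; see \cite[\S~4]{cm}}]
\label{alg:insert}
~\par\nobreak
\textit{Input:} A word $u = u_1\cdots u_m \in \aA_n^*$.

\textit{Output:} Filled ribbons $\QR(u)$ and $\RR(u)$ of the same shape.

\textit{Method:} Begin with $T$ and $R$ empty. For $p = 1,\ldots,m$, cut $T$
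into the part with entries at most $u_p$ and the part with entries greater than
$u_p$; either may be empty. Rejoin the parts through a new cell containing
$u_p$, placed to the right of the last cell of the first part and above the
first cell of the second. Cut and rejoin $R$ at the same place, with $p$ in the
new cell. Output the final $T$ and $R$.
\end{algorithm}

As in \cite[\S~4]{cm}, the relation $\hypocong$ is defined by
\[
  u \hypocong v \iff \QR(u) = \QR(v).
\]
It is a congruence (this is reproved in Corollary~\ref{corol:cong}), and the
quotient $\hypo_n = \aA_n^*/{\hypocong}$ is the \defterm{hypoplactic monoid of
rank $n$}.

\begin{lemma}
  \label{lem:sorting}
  Every $u \in \aA_n^*$ is uniquely of the form $[T,R]$, where $T$ is a
  quasi-ribbon tableau and $R$ is a recording ribbon of the same shape.
  Moreover, $T = \QR(u)$ and $R = \RR(u)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:sorted}, to give such $T$ and $R$ is to list the pairs of $u$ in
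  increasing order, and there is exactly one way to do so.

  Algorithm~\ref{alg:insert} builds this list one pair at a time. Indeed, at
  step $p$ all earlier positions are less than $p$. So the place of $(u_p,p)$
  in the sorted list is just after the pairs with symbol at most $u_p$, which
  is where the algorithm puts it. For the same reason $R$ remains a recording
  ribbon: the new entry $p$ exceeds its neighbours, which lie to its left and
  below it.
\end{proof}

In particular, the entries of $\QR(u)$ are the symbols of $u$ in non-decreasing
order, so the sequence of entries depends only on $\wt(u)$. For example, the
sorted pairs of $3141$ are $(1,2)$, $(1,4)$, $(3,1)$, $(4,3)$, and so
$\QR(3141) = 11|34$ and $\RR(3141) = 24|13$.

\section{Quasi-Kashiwara operators and sorting}
\label{sec:operators}

Let $1 \leq i < n$. The \defterm{quasi-Kashiwara operators} $\f_i$ and $\e_i$
of \cite[\S~5]{cm} are partial maps on $\aA_n^*$. The first changes the
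rightmost $i$ of a word to $i+1$, and the second changes the leftmost $i+1$ to
$i$. Each is defined exactly when the symbol to be changed exists and no $i+1$
occurs anywhere to the left of an $i$. Thus, for words $x$ and $y$,
\begin{equation}
  \label{eq:edge}
  \f_i(x\,i\,y) = x\,(i+1)\,y
  \iff \text{$x$ has no $i+1$ and $y$ has no $i$.}
\end{equation}
The same condition characterizes $\e_i(x\,(i+1)\,y) = x\,i\,y$, so $\e_i$ is
the inverse of $\f_i$.

The \defterm{quasi-crystal graph} $\Gamma_n$ has the words of $\aA_n^*$ as
vertices, and an edge labelled $i$ from $u$ to $\f_i(u)$ whenever the latter is
defined. Write $\Gamma_n(u)$ for the connected component of $u$. A
\defterm{quasi-crystal isomorphism} is an isomorphism of labelled directed
graphs that preserves the weights of vertices, and $u \sim v$ means that some
quasi-crystal isomorphism $\Gamma_n(u) \to \Gamma_n(v)$ sends $u$ to $v$.

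\begin{lemma}
  \label{lem:edges}
  Let $u \in \aA_n^*$, with $T = \QR(u)$ and $R = \RR(u)$. There is an edge
  labelled $i$ from $u$ to $u'$ if and only if $u' = [T',R]$ for some
  quasi-ribbon tableau $T'$ obtained from $T$ by changing one entry $i$ to
  $i+1$. Consequently, $\RR$ is constant on each connected component.
\end{lemma}

\begin{proof}
  The words obtained from $u = [T,R]$ by changing one $i$ to $i+1$ are the
  words $[T',R]$, where the filling $T'$ is obtained from $T$ by changing some
  entry $t_j = i$ to $i+1$. By \eqref{eq:edge}, such a word is $\f_i(u)$ if and
  only if $u$ has no $i$ after position $r_j$ and no $i+1$ before it; in other
  words, if and only if
  \[
    \text{no pair of $u$ lies strictly between $(i,r_j)$ and $(i+1,r_j)$.}
  \]
  This says precisely that the sorted list of pairs of $u$ stays sorted when
  $(i,r_j)$ is replaced by $(i+1,r_j)$, which by \eqref{eq:sorted} means that
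  $T'$ is a quasi-ribbon tableau. In that case $\RR([T',R]) = R$ by
  Lemma~\ref{lem:sorting}, which gives the last assertion.
\end{proof}

\section{Quasi-crystal isomorphisms and the hypoplactic monoid}
\label{sec:main}

The theorem of Cain \& Malheiro is the equivalence of (1) and (2) below.

\begin{theorem}
  \label{thm:main}
  For $u,v \in \aA_n^*$, the following are equivalent:
  \begin{enumerate}
  \item $u \hypocong v$;
  \item $u \sim v$;
  \item $\wt(u) = \wt(v)$, and the same weights occur in $\Gamma_n(u)$ as in
    $\Gamma_n(v)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  $(1) \Rightarrow (2)$. Write $u = [T,R]$ and $v = [T,R']$, where
  $T = \QR(u) = \QR(v)$, $R = \RR(u)$ and $R' = \RR(v)$. Consider the map
  \[
    [S,R] \mapsto [S,R'],
  \]
  where $S$ runs over the quasi-ribbon tableaux of the same shape as $T$. By
  Lemma~\ref{lem:sorting}, it is a bijection from the words with recording
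  ribbon $R$ to those with recording ribbon $R'$. By Lemma~\ref{lem:edges},
  both sets are unions of components, and their labelled edges are given by the
  same rule on tableaux. The map preserves weight and sends $u$ to $v$, so it
  restricts to the required isomorphism.

  $(2) \Rightarrow (3)$. Quasi-crystal isomorphisms preserve weight.

  $(3) \Rightarrow (1)$. Since $\wt(u) = \wt(v)$, the tableaux $\QR(u)$ and
  $\QR(v)$ have the same entries $t_1 \leq \ldots \leq t_m$, so only their
  breaks need be compared. Suppose that $j < m$ is not a break of $\QR(u)$.
  Increase the entry in cell $j$ of $\QR(u)$ by $1$ at a time until it equals
  $t_{j+1}$ (possibly in no steps). Every filling along the way is a
  quasi-ribbon tableau, so by Lemma~\ref{lem:edges} this leads to a word
  $w \in \Gamma_n(u)$ whose tableau has equal entries in cells $j$ and $j+1$.

  Choose $w' \in \Gamma_n(v)$ with $\wt(w') = \wt(w)$. Then $\QR(w')$ also has
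  equal entries in cells $j$ and $j+1$, so $j$ is not one of its breaks. But
  $\RR(w') = \RR(v)$ by Lemma~\ref{lem:edges}, so $\QR(w')$ and $\QR(v)$ have
  the same shape. Hence $j$ is not a break of $\QR(v)$. By symmetry, $\QR(u)$
  and $\QR(v)$ have the same breaks, and so are equal.
\end{proof}

For example, take $n = 4$. The words $3141$ and $4131$ have the same weight,
and their tableaux are $11|34$ and $11|3|4$. Increasing the third entry of the
first tableau gives $11|44$, which corresponds to the edge from $3141$ to
$4141$. No tableau with a break at $3$ has entries $1,1,4,4$, so the weight of
$4141$ is missing from $\Gamma_4(4131)$.

\begin{corollary}[{\cite[Proposition~5.6 and Corollary~6.12]{cm}}]
  \label{corol:cong}
  The relation $\sim$ is a congruence, and $\aA_n^*/{\sim} = \hypo_n$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, it is enough to see that $\QR(u)$ and a symbol $a$
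  determine $\QR(ua)$ and $\QR(au)$. For $\QR(ua)$, this is
  Algorithm~\ref{alg:insert}. Passing from $u$ to $au$ adds $1$ to every
  position and introduces the pair $(a,1)$, whose position is the smallest. So,
  by Lemma~\ref{lem:sorting}, $\QR(au)$ arises by cutting $\QR(u)$ after the
  entries less than $a$ and rejoining the parts through a new cell containing
  $a$, placed below its predecessor and to the left of its successor (where
  these exist).
\end{proof}

\section{Connected components and recording ribbons}
\label{sec:rsk}

The proof of Theorem~\ref{thm:main} did not require knowing which words make up
a component. One more application of Lemma~\ref{lem:edges} settles this too.

\begin{theorem}[{\cite[Theorem~7.1]{cm}}]
  For $u,v \in \aA_n^*$, one has $\Gamma_n(u) = \Gamma_n(v)$ if and only if
  $\RR(u) = \RR(v)$.
\end{theorem}

\begin{proof}
  The forward implication is part of Lemma~\ref{lem:edges}. For the converse,
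  let $T = \QR(u)$ and $R = \RR(u)$. Number the rows from the top; every entry
  in row $h$ of $T$ is then at least $h$. If some entry exceeds its row number,
  decrease the first such entry by $1$. If it lies in row $h$, it is still at
  least $h$, while the preceding cell, if any, contains $h$ when it is in the
  same row and $h-1$ when it is in the row above. So the result is a
  quasi-ribbon tableau, and by Lemma~\ref{lem:edges} this step follows an edge
  backwards. Repeating it connects $u$ to $[T_0,R]$, where $T_0$ has the shape
  of $R$ and every entry equal to its row number. This word depends only on
  $R$, so if $\RR(v) = R$ then it is connected to $v$ as well.
\end{proof}

\begin{thebibliography}{CMRR26}

\bibitem[ASW26]{asw}
G.~Appleby, M.~C. Simone \& T.~Whitehead McGinley.
`Combinatorial models for quasicrystals and Schur--Weyl duality'.
2026. arXiv:2610.33772.

\bibitem[CGM23]{cgm}
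A.~J. Cain, R.~P. Guilherme \& A.~Malheiro.
`Quasi-crystals for arbitrary root systems and associated generalizations of
the hypoplactic monoid'.
2023. arXiv:2301.00271.

\bibitem[CM17]{cm}
A.~J. Cain \& A.~Malheiro.
`Crystallizing the hypoplactic monoid: from quasi-Kashiwara operators to the
Robinson--Schensted--Knuth-type correspondence for quasi-ribbon tableaux'.
\textit{J. Algebraic Combin.} 45 (2017), 475--524.
Results are cited by their numbers in arXiv:1601.06390.

\bibitem[CM18]{cm_trees}
A.~J. Cain \& A.~Malheiro.
`Crystals and trees: quasi-Kashiwara operators, monoids of binary trees, and
Robinson--Schensted-type correspondences'.
\textit{J. Algebra} 502 (2018), 347--381. arXiv:1702.02998.

\bibitem[CMRR25]{cmrr_local}
A.~J. Cain, A.~Malheiro, F.~Rodrigues \& I.~Rodrigues.
`A local characterization of quasi-crystal graphs'.
\textit{European J. Combin.} 128 (2025), 104172.

\bibitem[CMRR26]{cmrr_structure}
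A.~J. Cain, A.~Malheiro, F.~Rodrigues \& I.~Rodrigues.
`Structure of quasi-crystal graphs and applications to the combinatorics of
quasi-symmetric functions'.
\textit{Comb. Theory} 6, no.~1 (2026), \#7.

\bibitem[Ges84]{gessel}
I.~M. Gessel.
`Multipartite $P$-partitions and inner products of skew Schur functions'.
In \textit{Combinatorics and Algebra}, Contemp. Math. 34.
Amer. Math. Soc., 1984.

\bibitem[KN94]{kn}
M.~Kashiwara \& T.~Nakashima.
`Crystal graphs for representations of the $q$-analogue of classical Lie
algebras'.
\textit{J. Algebra} 165 (1994), 295--345.

\bibitem[KT97]{kt4}
D.~Krob \& J.-Y. Thibon.
`Noncommutative symmetric functions IV: Quantum linear groups and Hecke
algebras at $q=0$'.
\textit{J. Algebraic Combin.} 6 (1997), 339--376.

\bibitem[KT99]{kt5}
D.~Krob \& J.-Y. Thibon.
`Noncommutative symmetric functions V: A degenerate version of $U_q(gl_N)$'.
\textit{Internat. J. Algebra Comput.} 9 (1999), 405--430.

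\bibitem[MG23]{maas}
F.~Maas-Gari\'epy.
`Quasicrystal structure of fundamental quasisymmetric functions, and skeleton
of crystals'.
2023. arXiv:2302.07694.

\bibitem[Nov00]{novelli}
J.-C. Novelli.
`On the hypoplactic monoid'.
\textit{Discrete Math.} 217 (2000), 315--336.

\bibitem[Sta99]{stanley}
R.~P. Stanley.
\textit{Enumerative Combinatorics}, vol.~2.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
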